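\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,float,algorithm,algorithmic}
\usepackage[a4paper]{geometry}
\allowdisplaybreaks
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\xin}{\xi^{\rm in}}
\newcommand{\xout}{\xi^{\rm out}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}

\title{Solving constrained bilevel optimization with optimal gradient complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

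\begin{document}
\maketitle

\begin{abstract}
In this paper we determine how many gradient evaluations a deterministic method needs to find an $\eps$-KKT solution of a bilevel problem with a nonconvex upper level and a convex, constrained, possibly nonsmooth lower level. Lu and Mei obtained operation complexities of $\widetilde\cO(\eps^{-7})$ and $\widetilde\cO(\eps^{-6})$ for merely convex and strongly convex lower-level objectives, and Shen, He, Wang and Lin reduced both to $\widetilde\cO(\eps^{-4})$. In the merely convex case we show that the operation complexity is $\Theta(\eps^{-4})$. In the strongly convex case we show that $\Theta(\eps^{-5/2})$ gradient evaluations are necessary and sufficient. The total number of operations in this case is $\cO(l^2\eps^{-5/2}\log\eps^{-1})$ with $l$ lower-level constraints, and a variant needs $\cO(\eps^{-13/4})$ operations whatever the value of $l$. The upper bounds use no assumptions beyond those of Lu and Mei.
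\end{abstract}

\section{Introduction}

We consider the bilevel optimization (BO) problem
\begin{equation}\label{prob}
\min\ f(x,y)\qquad\text{s.t.}\quad y\in\argmin_z\{\tf(x,z)\mid\tg(x,z)\le0\},
\end{equation}
in which a tilde marks the lower-level data. Such models arise in hyperparameter tuning, meta-learning and Stackelberg games; see \cite{DZ}.

Most complexity results for BO impose strong regularity on the lower level. If it is unconstrained and strongly convex with a Lipschitz Hessian, a point with an $\eps$-small hypergradient can be found with $\widetilde\cO(\eps^{-2})$ gradients \cite{CMZ}. Penalty methods were analyzed under error bounds in \cite{SC}, and for coupled constraints satisfying a linear independence condition in \cite{Jiang}. A gap-function method for convex lower levels appears in \cite{Yao}. The recent $\widetilde\cO(\eps^{-3})$ bound of \cite{AIT} concerns a relaxation of the lower-level condition by a fixed amount, which is a different target from ours.

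We work in the setting of Lu and Mei \cite{LM24,LM25}.

\begin{assumption}\label{a1}
\begin{enumerate}[label=(\roman*)]
\item $f(x,y)=f_1(x,y)+f_2(x)$ and $\tf(x,y)=\tf_1(x,y)+\tf_2(y)$. The functions $f_2,\tf_2$ are proper, closed and convex, have compact domains $\X\subset\R^n$, $\Y\subset\R^m$, and have exactly computable proximal operators.
\item On $\X\times\Y$, the maps $f$, $\tf$ and $\tg:\R^n\times\R^m\to\R^l$ are Lipschitz, and so are $\nabla f_1$, $\nabla\tf_1$ and $\nabla\tg$.
\item For each $x\in\X$, $\tf_1(x,\cdot)$ is $\sigma$-strongly convex on $\Y$ for some $\sigma\ge0$, and each $\tg_i(x,\cdot)$ is convex on $\Y$.
\end{enumerate}
\end{assumption}

Under this assumption and Slater's condition, the sequential minimax method of \cite{LM25} finds an $\eps$-KKT solution in $\cO(\eps^{-7}\log\eps^{-1})$ operations if $\sigma=0$, and in $\cO(\eps^{-6}\log\eps^{-1})$ operations if $\sigma>0$. Its subproblems have smoothness constants as large as $\eps^{-3}$. Shen, He, Wang and Lin \cite{SHWL} avoid this by dualizing the constraints, and obtain $\widetilde\cO(\eps^{-4})$. To our knowledge this is the best previous bound for \eqref{prob} in both cases. The faster rates in \cite{SHWL} require a strongly concave lower-level saddle function, which a Lagrangian is not. We know of no previous lower bound for $\eps$-KKT solutions.

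Our results are as follows.
\begin{itemize}
\item If $\sigma>0$, then $\cO(\eps^{-5/2})$ gradient evaluations and $\cO(\eps^{-5/2}\min\{l^2,\eps^{-3/4}\}\log\eps^{-1})$ proximal evaluations suffice. Alternatively, $\cO(\eps^{-13/4})$ evaluations of each kind suffice (Theorem~\ref{t2}).
\item If $\sigma=0$, then $\cO(\eps^{-4})$ operations suffice, with no logarithmic factor (Theorem~\ref{t1}).
\item Every deterministic method needs $\Omega(\eps^{-4})$ gradient evaluations if $\sigma=0$ and $\Omega(\eps^{-5/2})$ if $\sigma>0$, even when the constraint $\tg\le0$ is vacuous (Theorem~\ref{t3}).
\end{itemize}

Several ingredients come from earlier work. The passage from BO to a minimax problem is due to \cite{LM24}, and we use essentially the Lagrangian form of \cite{SHWL}. A penalty of order $\eps^{-1/2}$ under strong convexity was used in \cite{SC,Jiang}, and without the constraint $\tg\le0$ the upper exponent $5/2$ is essentially implicit in \cite{SC}. The solver in Appendix~\ref{appA} adapts those of \cite{KG,MS}, and removes the logarithm by the warm-start idea of Pan, Zheng and Li \cite{PZL} (see also \cite{ZXS}). We claim no novelty for its rate. The solver in Appendix~\ref{appB} is a prox-linear method with dual subproblem solves, in the spirit of \cite{DP}. The lower bounds use zero-chains and resisting oracles \cite{CDHS}, alternating primal-dual chains \cite{OX,PZL}, rescaled chain ends \cite{LTZJ}, and a scalar lower-level variable that encodes a hard function \cite{KKL,PY}.

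Subsection~\ref{notation} fixes notation. Section~\ref{sec:method} gives the method and its complexity, Section~\ref{sec:lower} states the lower bounds, and Section~\ref{sec:proof} contains the proofs. The two minimax solvers are described and analyzed in the appendices.

\subsection{Notation and terminology}\label{notation}

Norms are Euclidean or spectral, $[\cdot]_+$ is the positive part, and $\cN_S$ is the normal cone of a convex set $S$. We write $\tf^*(x)$ for the optimal value of the lower-level problem and $f_{\rm low}=\min_{\X\times\Y}f$. Throughout, $L\ge\max\{1,\sigma\}$ is a common bound on the Lipschitz constants in Assumption~\ref{a1}, on the diameters of $\X$ and $\Y$, and on the norms of $\nabla f_1,\nabla\tf_1,\tg,\nabla\tg$ over $\X\times\Y$. Such a bound exists by compactness.

A \emph{gradient evaluation} returns the values and gradients of $f_1,\tf_1,\tg$ at one point. A \emph{proximal evaluation} returns $\prox_{\gamma f_2}$ or $\prox_{\gamma\tf_2}$ at one point, for any $\gamma>0$. As in \cite{LM25}, only these \emph{operations} are counted. Constants in $\cO(\cdot)$ depend only on $L$, $\sigma$ and the Slater constant $G$ below, and not on $n,m,l$. The notation $\widetilde\cO$ also hides logarithms.

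\begin{defi}
A point $(u,v)$ is a $\delta$-stationary point of $\min_u\max_v\Psi(u,v)$ if $\dist(0,\partial_u\Psi(u,v))\le\delta$ and $\dist(0,\partial_v(-\Psi)(u,v))\le\delta$.
\end{defi}

\section{A two-stage Lagrangian penalty method for problem \eqref{prob}}\label{sec:method}

As in \cite{LM25,SHWL}, we assume strict feasibility of the lower level.

\begin{assumption}[Slater's condition]\label{a2}
There is $G\in(0,1]$ such that each $x\in\X$ admits $\hat z_x\in\Y$ with $\tg_i(x,\hat z_x)\le-G$ for all $i$.
\end{assumption}

Set
\[
R=7L^2/G,\qquad \Lambda=\{\lambda\in\R^l_+\mid\|\lambda\|\le R\},\qquad L_h=(2R+5)L,\qquad D=2(L+R).
\]
Let $u=(x,y,\nu)\in\U=\X\times\Y\times\Lambda$ and $v=(z,\lambda)\in\V=\Y\times\Lambda$. Both sets have diameter at most $D$. For a reciprocal penalty parameter $\theta\in(0,1]$, consider
\begin{equation}\label{mm}
\min_{u\in\U}\max_{v\in\V}\ \Psi(u,v):=\theta f(x,y)+\tf(x,y)+\ip{\lambda}{\tg(x,y)}-\tf(x,z)-\ip{\nu}{\tg(x,z)}.
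\end{equation}
We have $\Psi(u,v)=h(u,v)+p(u)-q(v)$, where $p(u)=\theta f_2(x)+\tf_2(y)$ and $q(v)=\tf_2(z)$, both extended by $+\infty$ outside $\U$ and $\V$. The function $h$ is concave in $v$. Its gradient is $L_h$-Lipschitz on $\U\times\V$, since each of the two multiplier terms contributes at most $(R+1)L$.

The method solves \eqref{mm} twice. The first, coarse solve leaves only $\cO(\theta)$ of descent for the second, accurate one.

\begin{algorithm}[H]
\caption{A two-stage Lagrangian penalty method for \eqref{prob}}\label{alg1}
\begin{algorithmic}[1]
\REQUIRE $\eps\in(0,1/2]$, a point of $\U\times\V$, and a solver: Algorithm~\ref{alg2}, or Algorithm~\ref{alg3} if $\sigma>0$.
\STATE Set $\theta=\min\big\{G/2,\ \max\{\eps/(4L^2),\ \sqrt{\sigma\eps}/(2L)\}\big\}$ and $\delta=\theta\eps/(2R)$.
\STATE Run the solver from the given point to find a $\theta$-stationary point of \eqref{mm}.
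\STATE Run the solver from that point to find a $\delta$-stationary point of \eqref{mm}. Output its $(x,y)$.
\end{algorithmic}
\end{algorithm}

\subsection{Complexity results for Algorithm \ref{alg1}}

We use the solution concept of \cite{LM24,LM25} unchanged.

\begin{defi}[$\eps$-KKT solution]\label{kkt}
A pair $(x,y)\in\X\times\Y$ is an $\eps$-KKT solution of \eqref{prob} if there are $z\in\Y$, $\rho\ge0$ and $\lambda_y,\lambda_z\in\R^l_+$ such that
\begin{align*}
&\dist\big(0,\partial f(x,y)+\rho\partial\tf(x,y)-\rho(\nabla_x\tf(x,z)+\nabla_x\tg(x,z)\lambda_z;0)+\nabla\tg(x,y)\lambda_y\big)\le\eps,\\
&\dist\big(0,\rho(\partial_z\tf(x,z)+\nabla_z\tg(x,z)\lambda_z)\big)\le\eps,\qquad\|[\tg(x,z)]_+\|\le\eps,\qquad|\ip{\lambda_z}{\tg(x,z)}|\le\eps,\\
&|\tf(x,y)-\tf^*(x)|\le\eps,\qquad\|[\tg(x,y)]_+\|\le\eps,\qquad|\ip{\lambda_y}{\tg(x,y)}|\le\eps.
\end{align*}
\end{defi}

\begin{thm}[operation complexity for $\sigma=0$]\label{t1}
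Let Assumptions \ref{a1} and \ref{a2} hold with $\sigma=0$. Then Algorithm~\ref{alg1}, with Algorithm~\ref{alg2} as solver, outputs an $\eps$-KKT solution of \eqref{prob} after $\cO(\eps^{-4})$ operations.
\end{thm}

\begin{thm}[operation complexity for $\sigma>0$]\label{t2}
Let Assumptions \ref{a1} and \ref{a2} hold with $\sigma>0$. Then Algorithm~\ref{alg1} outputs an $\eps$-KKT solution of \eqref{prob} at the following cost.
\begin{enumerate}[label=(\roman*)]
\item With Algorithm~\ref{alg2} as solver, it performs $\cO(\eps^{-13/4})$ operations.
\item With Algorithm~\ref{alg3} as solver, it performs $\cO(\eps^{-5/2})$ gradient evaluations and
\[
\cO\big(\eps^{-5/2}\min\{l^2,\eps^{-3/4}\}\log\eps^{-1}\big)
\]
proximal evaluations. The latter count is $\cO(\eps^{-5/2})$ if $\tg$ is absent.
\end{enumerate}
\end{thm}

\begin{rem}
For fixed $l$, Theorem~\ref{t2} improves the operation complexity of \cite{LM25} by a factor of $\eps^{-7/2}$, and that of \cite{SHWL} by a factor of $\eps^{-3/2}$, up to logarithms. It requires neither unique multipliers nor second derivatives.
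\end{rem}

\section{Lower complexity bounds for problem \eqref{prob}}\label{sec:lower}

A \emph{deterministic method} is given $\eps,L,G,\sigma$, the dimensions, and the feasible starting point $0\in\X\times\Y$. Each of its queries, and its output, may be any function of these data and of the earlier answers.

\begin{thm}[lower bounds]\label{t3}
There are absolute constants $L_0,c_0,\eps_0>0$ with the following property. Let $\sigma\in[0,1]$, $\eps\in(0,\eps_0]$ and $Q\in\mathbb N$, and put
\[
N_\eps=c_0\eps^{-4}\ \text{ if }\sigma=0,\qquad N_\eps=c_0\eps^{-5/2}\ \text{ if }\sigma>0.
\]
Then there are dimensions $n,m$ for which the following holds. Every deterministic method that performs at most $Q$ operations, at most $N_\eps$ of them gradient evaluations, fails to output an $\eps$-KKT solution on some instance satisfying Assumptions \ref{a1} and \ref{a2} with $L=L_0$, $G=l=1$ and $\tg\equiv-1$.
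\end{thm}

\begin{rem}
The minimax lower bound of \cite{PZL} concerns a fixed saddle function, whereas Definition~\ref{kkt} accepts any $\rho$ and any $z$. Our instances exclude all such certificates at once, and the method is not asked to produce one. Also, Theorem~\ref{t3} does not conflict with \cite{CMZ}, because our lower-level Hessians are not Lipschitz uniformly in $\eps$.
\end{rem}

\begin{rem}
Since $Q$ is arbitrary, additional proximal evaluations cannot replace gradients. Thus Theorem~\ref{t1} is optimal, and Theorem~\ref{t2}(ii) is optimal in gradient evaluations. For fixed $l$, the latter is also optimal in total operations up to one logarithm. For $\sigma>0$ and unrestricted $l$, the optimal total lies between $\eps^{-5/2}$ and $\eps^{-13/4}$, and we do not determine it. We do not treat randomized methods.
\end{rem}

\section{Proof of main results}\label{sec:proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

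By Slater's condition, each $x\in\X$ has a multiplier $\lambda^*\ge0$ with
\begin{equation}\label{dual}
\tf^*(x)\le\tf(x,y')+\ip{\lambda^*}{\tg(x,y')}\qquad\forall y'\in\Y.
\end{equation}
Taking $y'=\hat z_x$ gives $\|\lambda^*\|\le L^2/G$, so $\lambda^*\in\Lambda$. The first lemma converts stationarity for \eqref{mm} into feasibility and complementarity.

\begin{lemma}\label{l1}
Let $0<\delta\le\theta\le G/2$ and let $(u,v)$ be a $\delta$-stationary point of \eqref{mm}. Then, with $1/0=\infty$,
\begin{gather*}
\|[\tg(x,y)]_+\|\le\delta,\qquad|\ip{\lambda}{\tg(x,y)}|\le R\delta,\\
-R\delta\le\tf(x,y)-\tf^*(x)\le R\delta+2L^2\min\{\theta,\theta^2/\sigma\}.
\end{gather*}
The same bounds hold with $(z,\nu)$ in place of $(y,\lambda)$.
\end{lemma}

\begin{proof}
Stationarity in $y$ gives a subgradient of $\tf(x,\cdot)+\ip{\lambda}{\tg(x,\cdot)}$ at $y$ of norm at most $\delta+\theta L\le2L\theta$. Hence, for all $y'\in\Y$,
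\begin{equation}\label{sub}
\tf(x,y')+\ip{\lambda}{\tg(x,y')}\ge\tf(x,y)+\ip{\lambda}{\tg(x,y)}-2L\theta\|y'-y\|+\tfrac\sigma2\|y'-y\|^2.
\end{equation}
Stationarity in $\lambda$ gives $\omega\in\cN_\Lambda(\lambda)$ with $\|\tg(x,y)-\omega\|\le\delta$. Since $0\in\Lambda$, we have $\ip{\lambda}{\omega}\ge0$, and so $\ip{\lambda}{\tg(x,y)}\ge-\delta\|\lambda\|$. Taking $y'=\hat z_x$ in \eqref{sub} now yields $(G-\delta)\|\lambda\|\le3L^2$. Thus $\|\lambda\|<R$, which forces $\omega\le0$ and $\ip{\lambda}{\omega}=0$. This proves the first two bounds.

The lower bound on $\tf(x,y)-\tf^*(x)$ follows from \eqref{dual}. For the upper bound, let $y'$ in \eqref{sub} be a lower-level solution, and note that $2L\theta d-\sigma d^2/2\le2L^2\min\{\theta,\theta^2/\sigma\}$ for $0\le d\le L$. Stationarity in $z$ and $\nu$ gives the same two starting facts for $(z,\nu)$.
\end{proof}

The cost of both solvers is governed by the initial gap
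\[
\Delta(u,v)=\big[\Phi(u)-\theta f_{\rm low}\big]+\Big[\Phi(u)-\min_{u'}\big\{\Psi(u',v)+\tfrac{L_h}2\|u'-u\|^2\big\}\Big],\qquad\Phi(u)=\max_v\Psi(u,v).
\]

\begin{lemma}\label{l2}
Let $\theta\le G/2$. Both brackets above are nonnegative, and $\Delta=\cO(1)$ on $\U\times\V$. If $(u,v)$ is $\theta$-stationary, then $\Delta(u,v)=\cO(\theta)$.
\end{lemma}

\begin{proof}
Choose $\lambda=\lambda^*$ and let $z$ be a lower-level solution. Then \eqref{dual} gives $\Phi\ge\theta f_{\rm low}$. The second bracket is at least $\Phi(u)-\Psi(u,v)\ge0$. Moreover $|\Psi-\theta f_{\rm low}|\le3L^2+2RL$, so $\Delta=\cO(1)$.

Let $(u,v)$ be $\theta$-stationary. Concavity in $v$ gives $\Phi(u)\le\Psi(u,v)+\theta D$. Convexity of $\Psi(\cdot,v)+\frac{L_h}2\|\cdot-u\|^2$ shows that its minimum is at least $\Psi(u,v)-\theta D$. Finally, Lemma~\ref{l1} with $\delta=\theta$ gives $\Psi(u,v)-\theta f_{\rm low}=\cO(\theta)$.
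\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t1} and \ref{t2}]
Let $(u,v)$ be the point found in step 3, and put $\rho=1/\theta$, $\lambda_y=\rho\lambda$ and $\lambda_z=\nu$. The two distances in Definition~\ref{kkt} are at most $\rho\delta\le\eps$. The choices in step 1 give $\rho R\delta=\eps/2$ and $2L^2\min\{\theta,\theta^2/\sigma\}\le\eps/2$. The remaining conditions therefore follow from Lemma~\ref{l1}.

By Lemma~\ref{l2} and Theorem~\ref{tA}, the two calls of Algorithm~\ref{alg2} cost
\[
\cO(\theta^{-5/2}+\theta\delta^{-5/2})=\cO(\theta^{-5/2}+\theta^{-3/2}\eps^{-5/2})
\]
operations. Since $\theta$ has order $\eps$ if $\sigma=0$ and order $\eps^{1/2}$ if $\sigma>0$, this proves Theorem~\ref{t1} and Theorem~\ref{t2}(i).

By Lemma~\ref{l2} and Theorem~\ref{tB}, the two calls of Algorithm~\ref{alg3} take $\cO(\theta^{-2}+\theta\delta^{-2})=\cO(\eps^{-5/2})$ iterations. As $\delta$ has order $\eps^{3/2}$, the cost per iteration in Theorem~\ref{tB} gives Theorem~\ref{t2}(ii).
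\end{proof}

\subsection{Proof of Theorem \ref{t3}}

In this subsection $\tg\equiv-1$, the functions $f_2,\tf_2$ are the indicators of $\X,\Y$, and $f_1,\tf_1$ are defined on the whole space. The multipliers $\lambda_y,\lambda_z$ then drop out of the stationarity conditions. All constants are absolute. We begin with the standard resisting-oracle argument, adapted to proximal queries.

\begin{lemma}\label{l3}
Partition the coordinates of $(x,y)\in\R^{n_0}\times\R^{m_0}$ into groups $I_1,\dots,I_d$. Let $W_i$ be the space of vectors supported on $I_1\cup\dots\cup I_i$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\nabla f_1$ and $\nabla\tf_1$ map $W_i$ into $W_{i+1}$ for $1\le i<d$;
\item the projection onto $\X\times\Y$ maps each $W_i$ into itself;
\item no point of $W_{d-1}$ is an $\eps$-KKT solution.
\end{enumerate}
Then every deterministic method with at most $Q$ operations and at most $d-2$ gradient evaluations fails on an isometric copy of the instance in dimensions $n=n_0+Q+1$ and $m=m_0+Q+1$. If $y$ is a scalar belonging to $I_1$, one can keep $m=1$.
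\end{lemma}

\begin{proof}
For matrices $U,V$ with orthonormal columns, the copy has functions $f_1(U^Tx,V^Ty)$ and $\tf_1(U^Tx,V^Ty)$, and domains $U\X$ and $V\Y$. If $(x,y)$ is an $\eps$-KKT solution of the copy, then $(U^Tx,V^Ty)$ is one of the original, as is seen by applying $U^T$ and $V^T$ to the residuals.

We choose the columns while the method runs. Start with $i=1$ and fix the columns indexed by $I_1$. Every later column is chosen orthogonal to all previous columns and to all queries made so far, including the current one. The dimensions allow this. Each query then corresponds to a point of $W_i$.

By (b), a proximal query can be answered from the columns already fixed. At a gradient query we fix the columns of $I_{i+1}$, answer by (a), and increase $i$ by one. At termination $i\le d-1$. Choose the remaining columns orthogonal to the output as well. The output then corresponds to a point of $W_{d-1}$, and (c) applies.
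\end{proof}

Both instances are built from one gating function. For $t,a,b\in[0,1]^T$, with $t_0=1$ and $t_{T+1}=0$, let
\begin{gather*}
E(t,a,b)=E_0(t)-\sum_{j=1}^T(\alpha_ja_j+\beta_jb_j),\qquad E_0(t)=-\sum_{j=1}^T(2+t_{j-1})t_j^2,\\
\alpha_j=t_{j-1}(1-t_j^2),\qquad\beta_j=t_j(1-t_j).
\end{gather*}
The next lemma says that, near stationarity, essentially one weight $\alpha_J$ is switched on.

\begin{lemma}\label{l4}
Suppose that $t_T=0$ and $\dist(0,\nabla_tE(t,a,b)+\cN_{[0,1]^T}(t))\le0.01$. Then there is an index $J$ with
\[
\alpha_J\ge0.99,\qquad b_J\le0.01,\qquad\sum_{j\ne J}\alpha_j^2\le0.005^2,\qquad\sum_j\beta_j^2\le0.005^2.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{dE}
-\partial_{t_j}E=4t_j+2t_{j-1}t_j(1-a_j)+(1-2t_j)b_j+t_{j+1}^2+(1-t_{j+1}^2)a_{j+1},
\end{equation}
where $a_{T+1}=0$. This is at least $2t_j+b_j+t_{j+1}^2$. If $t_j<1$, the $j$th component of every normal vector is nonpositive. Hence
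\[
\sum_{j:\,t_j<1}(2t_j+b_j+t_{j+1}^2)^2\le0.01^2.
\]
In particular, $t_j<1$ implies $t_{j+1}<1$. Let $J$ be the first index with $t_J<1$. Then $t_j=1$ for $j<J$, while $\sum_{j\ge J}t_j^2\le0.005^2$ and $b_J\le0.01$. The claims follow.
\end{proof}

\paragraph{The instance for $\sigma=0$.}
Let $N=\lfloor10^{-5}/\eps\rfloor$, assume $N\ge50$, and put $T=N^3$. The vector $\xi$ consists of $T$ blocks $(\xin_j,\xi_{j,1},\dots,\xi_{j,N},\xout_j)$. Define $B$ by
\[
(B\xi)_{j,0}=\frac{\xin_j}{\sqrt N}-\xi_{j,1},\quad(B\xi)_{j,i}=\xi_{j,i}-\xi_{j,i+1}\ \ (1\le i<N),\quad(B\xi)_{j,N}=\xi_{j,N}-\frac{\xout_j}{\sqrt N}.
\]
Then $\|B\|\le2$, and in each block $B$ annihilates $\mathbf e=(1,N^{-1/2},\dots,N^{-1/2},1)$, for which $\|\mathbf e\|^2=3$. With $S(\tau)=1-e^{-\tau}$ applied componentwise, let
\[
F(t,\xi)=E\big(t,S(\xin),S(\xout)\big)-\tfrac12\|\xin\|^2+\|\xout\|^2,\qquad Z=[0,1]^T\times\{\xi\ge0\mid\|\xi\|\le N\}.
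\]
On $Z$ we have $|F|\le5N^3$ and $\|\nabla F\|=\cO(N^{3/2})$. Also $\|\nabla^2F\|=\cO(1)$, because each row of the Hessian has boundedly many nonzero entries, all bounded.

\begin{lemma}\label{l5}
There are no $(t,\xi)\in Z$ with $t_T=0$ and no vector $\bar v$ such that
\[
\dist\big(0,\nabla F(t,\xi)+(0,B^T\bar v)+\cN_Z(t,\xi)\big)\le0.01,\qquad\ip{\bar v}{B\xi}\ge24N^2\|B\xi\|-N^2/24.
\]
\end{lemma}

\begin{proof}
Suppose otherwise. Take $J$ from Lemma~\ref{l4}, and let $r=\nabla_\xi F+B^T\bar v+\omega$ be the $\xi$-part of the residual, where $\omega$ is a normal vector and $\|r\|\le0.01$.

First let $\|\xi\|<N$, so that $\omega\le0$. From $S(\xout_J)\le0.01$ we get $\xout_J\le0.02$. Pair $r$ with the vector equal to $\mathbf e$ in block $J$ and zero elsewhere. The term $B^T\bar v$ contributes nothing. Since $S'(\tau)+\tau\ge1$, the pairing is at most
\[
-\alpha_JS'(\xin_J)-\xin_J+2\xout_J\le-0.99+0.04.
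\]
This contradicts $\|r\|\le0.01$.

Now let $\|\xi\|=N$. Let $\bar\xi$ have blocks $\xout_j\mathbf e$, and put $d=\|\xi-\bar\xi\|\le3N$. By telescoping and Cauchy--Schwarz, both $|\xi_{j,i}-\xout_j/\sqrt N|$ and $|\xin_j-\xout_j|/\sqrt N$ are at most $\sqrt{N+1}\,\|(B\xi)_j\|$. Hence $d\le2N\|B\xi\|$, and so $d^2\le6N^2\|B\xi\|$. Using $\|\xin\|^2\le\frac32\|\xout\|^2+3d^2$ and $N^2\le6\|\xout\|^2+2d^2$, we obtain
\[
2\|\xout\|^2-\|\xin\|^2\ge N^2/12-4d^2\ge N^2/12-24N^2\|B\xi\|.
\]
By Lemma~\ref{l4}, the gradient in $\xi$ of the term $E$ in $F$ has norm at most $2$. Also $\ip{\omega}{\xi}\ge0$. Therefore $0.01N\ge\ip r\xi\ge N^2/24-2N$, which is false for $N\ge50$.
\end{proof}

We now embed $F$ in a bilevel problem. Let $x=(t,\xi)/N^2$ and $y=(s,w)$, and define
\begin{gather*}
\X=Z/N^2,\qquad\Y=\{(s,w)\mid|s|\le\tfrac12,\ \|w\|\le1+s\},\qquad\hat F(x)=\frac{F(t,\xi)}{480N^3},\qquad c(x)=\frac{B\xi}{20N},\\
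f_1(x,y)=s,\qquad\tf_1(x,y)=\frac1N\Big(\frac{s^2}2-s\hat F(x)-\ip w{c(x)}\Big).
\end{gather*}
Here $\nabla\hat F=\nabla F/(480N)$, $\nabla^2\hat F=N\nabla^2F/480$, and $c$ is linear with norm at most $N/10$. So Assumption~\ref{a1} holds with $\sigma=0$ and an absolute $L$. The function $\varphi=\hat F+\|c\|$ satisfies $|\varphi|\le1/8$ on $\X$. Minimizing over $w$ first shows that
\begin{equation}\label{gap}
\tf(x,y)-\tf^*(x)\ge(s-\varphi(x))^2/(2N).
\end{equation}

\begin{lemma}\label{l6}
This instance has no $\eps$-KKT solution with $t_T=0$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be one, with certificate $\rho$ and $z=(s',w')$. Write $\varrho=\rho/N$, $c=c(x)$ and $\varphi=\varphi(x)$, and set
\[
\gamma=(1+s)\|c\|-\ip cw\ge0,\qquad\gamma'=(1+s')\|c\|-\ip c{w'}\ge0.
\]
Choose a unit vector $\hat c$ with $\ip c{\hat c}=\|c\|$. Test the stationarity conditions in $y$ and $z$ against the points $(\bar s,(1+\bar s)\hat c)\in\Y$. Since $\Y$ has diameter at most $4$, we get, for all $|\bar s|\le1/2$,
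\begin{align}
(\bar s-s)\big(1+\varrho(s-\varphi)\big)-\varrho\gamma&\ge-4\eps,\label{vy}\\
(\bar s-s')\varrho(s'-\varphi)-\varrho\gamma'&\ge-4\eps.\label{vz}
\end{align}
By \eqref{gap}, $|s-\varphi|\le1/8$, so $|s|\le1/4$. Taking $\bar s=s\pm1/4$ in \eqref{vy} gives $|1+\varrho(s-\varphi)|\le16\eps$, and hence $\varrho\ge1$.

Taking $\bar s=\varphi$ in \eqref{vz} then gives $|s'-\varphi|\le2\sqrt\eps\le1/8$. We may thus take $\bar s=s'\pm1/4$ and $\bar s=s'$ in \eqref{vz}, which gives $|\varrho(s'-\varphi)|\le16\eps$ and $\varrho\gamma'\le4\eps$. Consequently, $\chi=\varrho(s'-s)$ and $v=\varrho(w'-w)$ satisfy
\[
|\chi-1|\le32\eps\le\tfrac12,\qquad\ip vc=\chi\|c\|-\varrho\gamma'+\varrho\gamma\ge\chi\|c\|-4\eps.
\]
Stationarity in $x$ reads
\[
\dist\Big(0,\frac{\chi}{480N}\nabla F+\frac N{20}(0,B^Tv)+\cN_Z\Big)\le\eps.
\]
Multiply by $480N/\chi$ and put $\bar v=24N^2v/\chi$. The residual becomes at most $960N\eps\le0.01$, and
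\[
\ip{\bar v}{B\xi}\ge24N^2\|B\xi\|-3840N^3\eps\ge24N^2\|B\xi\|-N^2/24.
\]
This contradicts Lemma~\ref{l5}.
\end{proof}

\paragraph{The instance for $\sigma>0$.}
Let $K=2\lfloor1/(20\sqrt\eps)\rfloor$, assume $K\ge2$, and put $T=K$ and $M=K^4$. Note that $K^2\eps\le0.01$. Now let $\xi$ range over $\Xi=\{\xi\in[0,1]^{K\times M}\mid\|\xi\|^2\le4M\}$. With the convention $\xi_{j,0}=1$, define
\[
a_j(\xi)=\frac1{2M}\sum_{i=1}^M\xi_{j,i-1}\xi_{j,i},\qquad b_j(\xi)=\frac1M\sum_{i>M/2}\xi_{j,i}^2,\qquad E_1(t,\xi)=-\sum_j\big(\alpha_ja_j(\xi)+\beta_jb_j(\xi)\big).
\]
On $[0,1]^K\times\Xi$ we have $a_j,b_j\in[0,1/2]$, $\sum_ja_j\le5/2$ and $\sum_jb_j\le4$, so $|E_1|\le4$. Moreover,
\[
\sum_j(\|\nabla a_j\|^2+\|\nabla b_j\|^2)=\cO\big((K+\|\xi\|^2)/M^2\big)=\cO(K^{-4}).
\]
It follows that
\[
\|\nabla_tE_1\|+\|\nabla^2_{tt}E_1\|=\cO(1),\qquad\|\nabla_\xi E_1\|+\|\nabla^2_{t\xi}E_1\|=\cO(K^{-2}),\qquad\|\nabla^2_{\xi\xi}E_1\|=\cO(K^{-4}).
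\]
Let $x=(t/\sqrt K,\xi/K^3)$, and let $\X$ be the corresponding image of $[0,1]^K\times\Xi$. The lower-level variable is a scalar $y=s\in\Y=[-8/K,8/K]$. Define
\[
\psi(x)=E_1(t,\xi)/K,\qquad f_1(x,s)=s+E_0(t)/K,\qquad\tf_1(x,s)=s^2/2-s\psi(x).
\]
The bounds above give $|\psi|\le4/K$, $\|\nabla\psi\|=\cO(1)$ and $\|\nabla^2\psi\|=\cO(K)$. The function $E_0/K$ has bounded gradient and Hessian in $x$. As $|s|\le8/K$, Assumption~\ref{a1} holds with an absolute $L$ and every $\sigma\in(0,1]$.

\begin{lemma}\label{l7}
This instance has no $\eps$-KKT solution with $t_K=0$.
\end{lemma}

\begin{proof}
Let $(x,s)$ be one, with certificate $\rho$ and $z=s'$. The lower-level gap is $(s-\psi)^2/2\le\eps$, so $s$ is interior to $\Y$ and $|1+\rho(s-\psi)|\le\eps$. Since $\psi\in\Y$, a normal vector at $s'$ cannot have the sign opposite to that of $s'-\psi$. Hence $|\rho(s'-\psi)|\le\eps$, and $\chi=\rho(s'-s)\in[0.98,1.02]$.

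Stationarity in $x$, after rescaling each block, gives
\[
\dist\big(0,\nabla_tE(t,\chi a,\chi b)+\cN_{[0,1]^K}(t)\big)\le\sqrt K\eps,\qquad\dist\big(0,M\chi\nabla_\xi E_1+\cN_\Xi(\xi)\big)\le K^2\eps.
\]
Both right-hand sides are at most $0.01$. Take $J$ from Lemma~\ref{l4}. Write the second residual as $r=M\chi\nabla_\xi E_1+\omega+\eta\xi$, where $\omega$ is normal to the box and $\eta\ge0$, with $\eta=0$ unless $\|\xi\|^2=4M$.

We claim that $\eta\le0.05$. If $\eta>0$, let $\xi'$ be $\xi$ with block $J$ set to zero, so that $\|\xi'\|^2\ge3M$. We have $\ip\omega{\xi'}\ge0$, $\ip{\nabla a_j}\xi\le2a_j$ and $\ip{\nabla b_j}\xi=2b_j$. Also $\alpha_j,\beta_j\le0.005$ for $j\ne J$. Pairing $r$ with $\xi'$ gives
\[
\eta\|\xi'\|^2\le0.01\|\xi'\|+0.01M\chi\sum_j(a_j+b_j)\le0.01\|\xi'\|+0.07M,
\]
which proves the claim.

Since $\chi b_J\le0.01$, some entry of block $J$ is less than $1$. Let $\xi_{J,i}$ be the first. Then $\xi_{J,i-1}=1$ and $\omega_{J,i}\le0$. Hence $r_{J,i}\le-\chi\alpha_J/2+\eta<-0.4$, a contradiction.
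\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
We apply Lemma~\ref{l3} with $I_1=\{s\}$. For $\sigma=0$, the remaining groups are single coordinates, listed for $j=1,\dots,T$ in the order
\[
\xin_j,\ w_{j,0},\ \xi_{j,1},\ w_{j,1},\ \dots,\ \xi_{j,N},\ w_{j,N},\ \xout_j,\ t_j.
\]
Thus $d=1+N^3(2N+4)$. For $\sigma>0$, they are listed for $j=1,\dots,K$ in the order
\[
\{\xi_{j,1}\},\ \dots,\ \{\xi_{j,M/2}\},\ \{\xi_{j,M/2+1},\dots,\xi_{j,M},t_j\}.
\]
Thus $d=1+K(K^4/2+1)$.

For (a), let $k\ge3$ and suppose that the groups $I_{k-1},I_k,\dots$ vanish. We must check that the partial derivatives in $I_k$ vanish. For $t_j$ this follows from \eqref{dE}, since $t_j=t_{j+1}=b_j=a_{j+1}=0$; the same holds for $E_0$ alone. For the first coordinate of a block $j\ge2$, it follows from $t_{j-1}=0$, which gives $\alpha_j=0$. Every term in any other partial derivative has a factor that is a coordinate from $I_{k-1}$ or a later group.

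For (b), note that $\X\times\Y$ is closed under setting any coordinate other than $s$ to zero. Hence the projection cannot make such a zero coordinate nonzero. Condition (c) is Lemma~\ref{l6} or Lemma~\ref{l7}. Finally, $N$ has order $\eps^{-1}$ and $K$ has order $\eps^{-1/2}$, so $d-2\ge N_\eps$ for suitable $c_0$ and $\eps_0$.
\end{proof}

\appendix
\section{A first-order method for problem \eqref{mm}}\label{appA}

Fix a tolerance $\delta\in(0,1]$ and a starting point $(u^0,v^0)$. Set
\[
\mu=\frac\delta{2D},\qquad S=\big\lceil30\sqrt{L_h/\mu}\,\big\rceil,\qquad\zeta=\frac{\delta^2}{2560L_hS}.
\]
For a center $c$, the function
\[
K_c(u,v)=\Psi(u,v)-\tfrac\mu2\|v-v^0\|^2+L_h\|u-c\|^2
\]
is $L_h$-strongly convex in $u$ and $\mu$-strongly concave in $v$. Let $(u_c,v_c)$ be its saddle point and $\phi(c)$ its saddle value. Following the conjugation idea of \cite{KG}, define for $\omega=(a,v)$ with $v\in\V$
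\[
\Gamma_c(\omega)=\phi(c)+\max_{u\in\U}\big\{\tfrac{L_h}2\|u-a\|^2-K_c(u,v)\big\}.
\]
As a maximum of $\mu$-strongly convex functions, $\Gamma_c$ is $\mu$-strongly convex. If $g_u\in\partial_uK_c(u,v)$, $g_v\in\partial_v(-K_c)(u,v)$ and $a=u-g_u/L_h$, then $u$ attains the maximum, and so
\begin{equation}\label{sg}
(-g_u,g_v)\in\partial\Gamma_c(a,v).
\end{equation}
In particular, $\omega_c=(u_c,v_c)$ minimizes $\Gamma_c$, with value $0$. Choosing $u=u_c$ in the maximum gives
\begin{equation}\label{lowG}
\Gamma_c(a,v)\ge\tfrac{L_h}2\|a-u_c\|^2.
\end{equation}

We next define a procedure $\textsc{Step}(c,\bar\omega)$ for $\bar\omega=(\bar a,\bar v)$. Let $\mathcal T$ be the operator $(\nabla_u,-\nabla_v)$ applied to the smooth part of
\[
K_c(u,v)-\tfrac{L_h}4\|u-\bar a\|^2-\tfrac{L_h}2\|v-\bar v\|^2.
\]
Put $r(u,v)=p(u)+q(v)$, $\gamma=1/(18L_h)$ and $\gamma_0=\zeta/(6L_hL^2)$. Compute
\begin{gather*}
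w^0=\prox_{\gamma_0r}(\bar\omega),\qquad w^{i+1}=\prox_{\gamma r}(w^i-\gamma\mathcal Tw^i)\ \ (0\le i<500),\qquad w=(u,v)=w^{500},\\
e=(e_u,e_v)=(w^{499}-w)/\gamma+\mathcal Tw-\mathcal Tw^{499},\\
g_u=e_u+\tfrac{L_h}2(u-\bar a),\qquad g_v=e_v-L_h(v-\bar v).
\end{gather*}
The procedure returns $u$, $\omega=(u-g_u/L_h,v)$ and $g=(-g_u,g_v)$. It uses $\cO(1)$ operations and evaluates gradients only on $\U\times\V$.

\begin{algorithm}[H]
\caption{A warm-started accelerated method for \eqref{mm}}\label{alg2}
\begin{algorithmic}[1]
\STATE Set $c=u^0$ and $\omega_0=(u^0,v^0)$.
\LOOP
\STATE Set $\pi_0=\omega_0$. For $j=0,\dots,S-1$, compute
\[
(u,\omega_{j+1},g)=\textsc{Step}\Big(c,\frac{j\omega_j+2\pi_j}{j+2}\Big),\qquad\pi_{j+1}=\pi_j-\frac{j+1}{4L_h}g.
\]
\STATE Write $\omega_S=(a,v)$. If $\|g\|+2L_h\|a-c\|\le\delta/2$, output $(u,v)$ and stop.
\STATE Set $\omega_0\leftarrow(3a-2c,v)$, and then $c\leftarrow a$.
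\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l8}
The output of \textsc{Step} satisfies $g\in\partial\Gamma_c(\omega)$ and $\ip g{\bar\omega-\omega}\ge\|g\|^2/(2L_h)-\zeta$.
\end{lemma}

\begin{proof}
We have $e\in\mathcal Tw+\partial r(w)$. Hence $g_u\in\partial_uK_c(u,v)$ and $g_v\in\partial_v(-K_c)(u,v)$, and \eqref{sg} gives the first claim.

The operator $\mathcal T$ is $(L_h/2)$-strongly monotone and $3L_h$-Lipschitz. Let $w^*$ be the zero of $\mathcal T+\partial r$. Each iteration multiplies the squared distance to $w^*$ by at most $1-\gamma L_h+9\gamma^2L_h^2=35/36$. Therefore
\[
\|e\|\le42L_h(35/36)^{499/2}\|w^0-w^*\|\le\tfrac{L_h}{20}\|w^0-w^*\|,\qquad\|w-w^*\|\le2\|e\|/L_h.
\]
The functions $f_2$ and $\tf_2$ are $2L$-Lipschitz on their domains, so $r$ varies by at most $6L^2$. The proximal inequality then gives $\|w^0-w^*\|\le\|\bar\omega-w^*\|+\tau$, where $\tau^2=12L^2\gamma_0=2\zeta/L_h$.

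Write $\omega=(a,v)$. Since $u-\bar a=2(a-\bar a)+2e_u/L_h$, we have $\|w-\bar\omega\|\le2\|\omega-\bar\omega\|+2\|e\|/L_h$. Combining these estimates yields $\|e\|\le\frac{L_h}{16}(2\|\omega-\bar\omega\|+\tau)$. Finally, $g+L_h(\omega-\bar\omega)=(-2e_u,e_v)$, so
\[
\|g+L_h(\omega-\bar\omega)\|^2\le4\|e\|^2\le L_h^2\|\omega-\bar\omega\|^2+L_h^2\tau^2.
\]
Expanding the left side proves the second claim.
\end{proof}

\begin{thm}[complexity of Algorithm \ref{alg2}]\label{tA}
Algorithm~\ref{alg2} outputs a $\delta$-stationary point of \eqref{mm} after $\cO\big(\delta^{-5/2}(\Delta(u^0,v^0)+\delta)\big)$ operations.
\end{thm}

\begin{proof}
At termination, $-g_u-2L_h(a-c)\in\partial_u\Psi(u,v)$ and $g_v-\mu(v-v^0)\in\partial_v(-\Psi)(u,v)$. Both vectors have norm at most $\delta$. It remains to count the passes through the loop.

Consider step 3. Let $A_j=j(j+1)/(8L_h)$ and $\mathcal E_j=A_j\Gamma_c(\omega_j)+\frac12\|\pi_j-\omega_c\|^2$, and let $\bar\omega_j$ be the point passed to \textsc{Step}. Apply the subgradient inequality at $\omega_{j+1}$ to $\omega_j$ and $\omega_c$, with weights $A_j$ and $A_{j+1}-A_j=(j+1)/(4L_h)$. Together with Lemma~\ref{l8}, this gives
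\[
\mathcal E_{j+1}-\mathcal E_j\le A_{j+1}\ip g{\omega_{j+1}-\bar\omega_j}+\frac{(j+1)^2}{32L_h^2}\|g\|^2\le A_{j+1}\Big(\zeta-\frac{\|g\|^2}{4L_h}\Big).
\]
Put $\Gamma=\Gamma_c(\omega_0)$ and $\Gamma'=\Gamma_c(\omega_S)$. Since $\mathcal E_0\le\Gamma/\mu$ and $A_S\ge100/\mu$, summation shows that the last $g$ satisfies
\begin{equation}\label{inner}
\Gamma'+\|g\|^2/(4L_h)\le\Gamma/100+S\zeta.
\end{equation}

Now consider step 5, and let $d=\|a-c\|$. By \eqref{lowG}, $L_h\|a-u_c\|^2\le2\Gamma'$. Using $u_c$ as a trial point for $\phi(a)$, and $\|u_c-c\|^2\ge d^2/2-\|a-u_c\|^2$, we get
\[
\phi(a)-\phi(c)\le L_h\|u_c-a\|^2-L_h\|u_c-c\|^2\le-\tfrac12L_hd^2+4\Gamma'.
\]
Next we use the identity
\[
\tfrac12\|u-a\|^2-\|u-c\|^2=\|a-c\|^2-\tfrac12\|u-(2c-a)\|^2.
\]
The update $(c,a)\mapsto(a,3a-2c)$ preserves $2c-a$ and doubles $a-c$. Hence
\[
\Gamma_a(3a-2c,v)=\Gamma'+3L_hd^2+\phi(a)-\phi(c)\le5\Gamma'+\tfrac52L_hd^2.
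\]
By \eqref{inner}, one pass therefore changes the potential $\phi(c)+\Gamma_c(\omega_0)/10$ by at most
\[
-\tfrac14L_hd^2+\tfrac92\Gamma'-\tfrac1{10}\Gamma\le-\tfrac14L_hd^2-\frac{5\|g\|^2}{2L_h}+10S\zeta\le-\frac{(\|g\|+2L_hd)^2}{32L_h}+\frac{\delta^2}{256L_h}.
\]
If the test in step 4 fails, this is at most $-\delta^2/(256L_h)$.

By Lemma~\ref{l2}, the potential is at least $\theta f_{\rm low}-\mu D^2/2$. Since $\phi(u^0)\le\Phi(u^0)$, its initial value is at most $\theta f_{\rm low}+\Delta(u^0,v^0)$. So there are $\cO(\delta^{-2}(\Delta(u^0,v^0)+\delta))$ passes, each costing $\cO(S)=\cO(\delta^{-1/2})$ operations.
\end{proof}

\section{A prox-linear method for problem \eqref{mm} with $\sigma>0$}\label{appB}

Write $\tg(u)$ for $\tg(x,y)$, and split $h(u,v)=h_0(u,z)+\ip\lambda{\tg(u)}$. Then $h_0$ has an $L_h$-Lipschitz gradient and is $\sigma$-strongly concave in $z$. Fix $\delta\in(0,1]$ and set
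\[
\kappa=\frac{L_h}\sigma,\qquad A=5L_h\kappa^2,\qquad\mu=\frac\delta{2R},\qquad\zeta=\frac{L_h\delta^2}{2048RA^2}.
\]
Given $(u^k,z^k)$, let $\hat g_k$ be the linearization of $\tg$ at $u^k$, and define
\[
M_k(u,\lambda)=\ip{\nabla_uh_0(u^k,z^k)}{u-u^k}+p(u)+\ip\lambda{\hat g_k(u)}-\tfrac\mu2\|\lambda\|^2+\tfrac A2\|u-u^k\|^2.
\]
The minimizer $u_k(\lambda)$ of $M_k(\cdot,\lambda)$ costs one proximal step of $p$ and no new gradient. The dual function $m_k(\lambda)=\min_uM_k(u,\lambda)$ is $\mu$-strongly concave. Its gradient $\hat g_k(u_k(\lambda))-\mu\lambda$ is Lipschitz with constant $L^2/A+\mu\le L_h$, and is $\cO(1)$ on $\Lambda$.

\begin{algorithm}[H]
\caption{A prox-linear method for \eqref{mm} with $\sigma>0$}\label{alg3}
\begin{algorithmic}[1]
\FOR{$k=0,1,\dots$}
\STATE Find $\lambda^{k+1}\in\Lambda$ with $\dist(\nabla m_k(\lambda^{k+1}),\cN_\Lambda(\lambda^{k+1}))\le\zeta$. Set $u^{k+1}=u_k(\lambda^{k+1})$.
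\STATE Obtain $z^{k+1}$ from $z^k$ by $\lceil2\kappa\rceil+1$ proximal gradient steps, with step size $1/L_h$, on $\tf_2-h_0(u^{k+1},\cdot)$.
\STATE Form the subgradients of $\Psi$ in $u$ and $z$ supplied by the last proximal steps, and the residual $\dist(\tg(u^{k+1}),\cN_\Lambda(\lambda^{k+1}))$. If they certify that $(u^{k+1},(z^{k+1},\lambda^{k+1}))$ is $\delta$-stationary, output this point and stop.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{thm}[complexity of Algorithm \ref{alg3}]\label{tB}
Algorithm~\ref{alg3} outputs a $\delta$-stationary point of \eqref{mm} within $\cO(\delta^{-2}(\Delta(u^0,v^0)+\delta))$ iterations. Each iteration can be carried out with $\cO(1)$ gradient evaluations and $\cO(\min\{l^2,\delta^{-1/2}\}\log(2/\delta))$ proximal evaluations. The latter count is $\cO(1)$ if $\tg$ is absent.
\end{thm}

\begin{proof}
Define
\begin{gather*}
\varphi(u)=\max_z\{h_0(u,z)-\tf_2(z)\},\qquad H(g)=\max_{\lambda\in\Lambda}\{\ip\lambda g-\tfrac\mu2\|\lambda\|^2\},\\
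P(u)=\varphi(u)+p(u)+H(\tg(u)).
\end{gather*}
Then $\Phi-\delta R/4\le P\le\Phi$, and $H$ is $R$-Lipschitz. By strong concavity, the maximizer $z(u)$ defining $\varphi(u)$ is $\kappa$-Lipschitz. Put $e_k=\|z^k-z(u^k)\|$ and $d_k=\|u^{k+1}-u^k\|$.

Step 3 starts within $e_k+\kappa d_k$ of $z(u^{k+1})$. Each proximal gradient step multiplies the squared distance by at most $1-1/\kappa$. So the last two iterates are within $(e_k+\kappa d_k)/2$ of $z(u^{k+1})$. Consequently,
\begin{equation}\label{track}
e_{k+1}^2\le\tfrac12(e_k^2+\kappa^2d_k^2),\qquad\|z^{k+1}-z^k\|\le\tfrac32(e_k+\kappa d_k),
\end{equation}
and the residual in $z$ is at most $2L_h(e_k+\kappa d_k)$.

By step 2, concavity of $M_k$ in $\lambda$ and strong convexity in $u$,
\[
\max_{\lambda\in\Lambda}M_k(u^{k+1},\lambda)\le M_k(u^{k+1},\lambda^{k+1})+2R\zeta\le p(u^k)+H(\tg(u^k))-\tfrac A2d_k^2+2R\zeta.
\]
The linearization error gives $H(\tg(u^{k+1}))\le H(\hat g_k(u^{k+1}))+L_hd_k^2/2$. The descent lemma for $h_0(\cdot,z(u^{k+1}))$ gives
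\[
\varphi(u^{k+1})\le\varphi(u^k)+\ip{\nabla_uh_0(u^k,z^k)}{u^{k+1}-u^k}+L_h(e_k+\kappa d_k)d_k+\tfrac{L_h}2d_k^2.
\]
Add these three inequalities, and use \eqref{track} and $e_kd_k\le e_k^2/4+d_k^2$. We obtain
\begin{equation}\label{desc}
P(u^{k+1})+L_he_{k+1}^2\le P(u^k)+L_he_k^2-\tfrac{L_h}4(d_k^2+e_k^2)+2R\zeta.
\end{equation}

The optimality condition for $u^{k+1}$ bounds the residual in $u$ by $Ad_k+L_h(d_k+\|z^{k+1}-z^k\|)$. The residual in $\lambda$ is at most $\zeta+\mu R+2Ld_k$. Hence the residuals in $u$ and in $v$ are each at most $2A(d_k+e_k)+3\delta/4$. If the test in step 4 fails, then $d_k+e_k>\delta/(8A)$, and \eqref{desc} is a decrease of at least $L_h\delta^2/(1024A^2)$.

Now $\sigma e_0^2/2\le\Phi(u^0)-\Psi(u^0,v^0)\le\Delta(u^0,v^0)$. By Lemma~\ref{l2}, the total decrease available is therefore $\cO(\Delta(u^0,v^0)+\delta)$. This proves the iteration bound.

It remains to implement step 2, which is trivial if $\tg$ is absent. Suppose that $\lambda\in\Lambda$ maximizes $m_k$ to within $\zeta^2/(8L_h)$. One projected gradient step with step size $1/L_h$ then moves it by at most $\zeta/(2L_h)$, and so produces a point that passes the test in step 2. We apply this step and test to every feasible iterate of one of two methods.

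The accelerated projected gradient method \cite{Nes} reaches the required accuracy in $\cO(\mu^{-1/2}\log(2/\delta))$ iterations. Alternatively, run the ellipsoid method (bisection if $l=1$) from the ball of radius $R$. Each cut multiplies the volume by at most $e^{-1/(2l+2)}$. If $\lambda_k^*$ is the maximizer and $\tau\in(0,1)$, the set $\lambda_k^*+\tau(\Lambda-\lambda_k^*)$ occupies a fraction $(\tau/2)^l$ of the ball and consists of $\cO(\tau)$-optimal points. After $\cO(l^2\log(2/\tau))$ cuts one of these points has been removed. This can happen only at a feasible center whose value is at least as good. Taking $\tau$ of order $\zeta^2$ completes the proof.
\end{proof}

\end{document}
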